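\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ll}{\mathbf L}
\newcommand{\s}{\mathfrak S}
\newcommand{\Inv}{\mathbf S_2}
\newcommand{\Ant}{\mathbf S_{1,1}}
\newcommand{\M}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\bH}{\bar H}
\newcommand{\pu}{\bullet}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{A short computation of the rational cohomology of $\M_{3,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 55R80, 55N91 (secondary).}
\keywords{Curves of genus three, plane quartics, discriminants, equivariant homology.}

\begin{abstract}
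We give a short proof of Tommasi's theorem on the rational cohomology of the moduli spaces of two-pointed plane quartics and of two-pointed curves of genus $3$. For quartics we use one equivariant spectral sequence, whose first columns are controlled by an Euler characteristic and whose other columns contain just four classes.
\end{abstract}

\maketitle

\section{Introduction}

Write $\M_{3,2}$ for the moduli space of smooth complex projective curves of genus $3$ with an ordered pair of distinct points. Let $\QQ_2$ be the open subset where the curve is a plane quartic, and let $\HH_{3,2}$ be its complement, the hyperelliptic locus. The group $\s_2$ acts by exchanging the points. Our purpose is a new proof of the following result.

\begin{thm}[Tommasi \cite{T}]\label{main}
As mixed Hodge structures with $\s_2$-action, the non-zero rational cohomology groups of $\QQ_2$ and $\M_{3,2}$ are
$$
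\begin{array}{c|l|l}
k&H^k(\QQ_2)&H^k(\M_{3,2})\\\hline
0&\Inv\otimes\Q&\Inv\otimes\Q\\
2&(\Inv\oplus\Ant)\otimes\Q(-1)&(\Inv\oplus\Inv\oplus\Ant)\otimes\Q(-1)\\
4&0&(\Inv\oplus\Ant)\otimes\Q(-2)\\
5&\Inv\otimes\Q(-3)&\Inv\otimes\Q(-3)\\
6&\Inv\otimes\Q(-6)&\Inv\otimes\Q(-6)\\
8&(\Inv\oplus\Ant)\otimes\Q(-7)\ \oplus\ \Ant\otimes\Q(-8)&(\Inv\oplus\Ant)\otimes\Q(-7)
\end{array}
$$
\end{thm}

The proof in \cite{T} resolves the discriminant in the space of quartics through two fixed points $p,q$ by the method of Vassiliev \cite{Va} and Gorinov. It then moves the points, by a Leray spectral sequence, and divides by $\mathrm{GL}(3)$, by the theorem of Peters and Steenbrink \cite{PS}. It relies on a classification of all singular sets relative to $p,q$, on the one-pointed case \cite{BT}, and on separate arguments for several non-zero differentials. More recently, Bergstr\"om and Wennink \cite{BW} recovered the weight graded pieces of $H^\pu(\M_{3,2})$ by computer, from the tautological rings of moduli spaces of stable curves.

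From \cite{T} we keep the idea of fixing $p$ and $q$, the separation of small from large singular configurations, and the use of the projective rigidity of the large ones. We make two changes. First, we leave out the quartics that contain the line $pq$. The configurations of at most three points then have homology in even degrees only, and no cancellation is left between those of four, five and six points. Second, we work equivariantly for the stabilizer of $p$ and $q$. The small configurations then give a complex of free modules over a polynomial ring, with finite-dimensional homology. This homology can be read off from an Euler characteristic and two Chern class relations. Finally, the hyperelliptic locus is attached by means of the residue theorem.

We treat $\QQ_2$ in \S\,\ref{quartics} and $\M_{3,2}$ in \S\,\ref{curves}. The calculation for large configurations is carried out in \S\,\ref{large}. The spectral sequence is constructed in \S\,\ref{method}, which is independent of the other sections.

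\subsection*{Notation}\mbox{}

\smallskip
{\small\noindent\begin{tabular}{ll}
$\mathbf S_\lambda$& irreducible representation of the symmetric group $\s_n$ attached to $\lambda\vdash n$.\\
$[V]$& class of $V$ in the Grothendieck group of mixed Hodge structures with $\s_2$-action.\\
$\Ll$, $\epsilon$& classes of $\Q(-1)$ and of $\Ant$; Laurent series in $\Ll$ are allowed.\\
$F(k,Z)$, $B(k,Z)$& spaces of $k$ distinct ordered, respectively unordered, points of $Z$.\\
$\pm\Q$& sign local system on a space of unordered configurations.\\
$\bH_\pu$& rational Borel--Moore homology; for quotient stacks $[X/G]$ see \S\,\ref{method}.
\end{tabular}}

\smallskip
A space with a given local system is \emph{acyclic} if $\bH_\pu=0$. It is \emph{even} if $\bH_{\mathrm{odd}}=0$ and each $\bH_{2n}$ is a sum of copies of $\Q(n)$. We use the following standard facts freely. If two among a space, a closed subspace and its complement are acyclic, so is the third. The source of a morphism with acyclic fibres is acyclic. A space stratified by even spaces is even. Passing to an affine bundle of rank $r$ replaces $\bH_\pu$ by $\bH_{\pu-2r}(r)$.

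\section{Rational cohomology of $\QQ_2$}\label{quartics}

Fix $p=[1,0,0]$ and $q=[0,1,0]$, and let $\ell=\{z=0\}$ be the line $pq$. Let $Y$ be the space of quartic curves that pass through $p$ and $q$ and do not contain $\ell$. Their equations are
$$f=xy\,g(x,y)+z\,h(x,y,z),\qquad \deg g=2,\quad g\neq0,\quad\deg h=3,$$
up to a scalar. So $Y$ is a vector bundle of rank $10$ over the projective plane of the $[g]$. The stabilizer $G\subset\PGL(3)$ of $p$ and $q$ is the $4$-dimensional group of substitutions $(x,y,z)\mapsto(\lambda x+\lambda'z,\mu y+\mu'z,z)$. The group $\s_2$ acts by exchanging $x$ and $y$. It exchanges the generators of $R:=H^\pu(BG)=\Q[\alpha,\beta]$, whence
\begin{equation}\label{R}
[R]=\frac1{(1-\Ll)(1-\epsilon\Ll)}.
\end{equation}

Let $Y_k$ be the space of pairs $(C,K)$, where $C\in Y$ and $K$ is a set of $k$ singular points of $C$. We always equip it with the local system $\pm\Q$. The space $\QQ_2$ is the quotient by $G$ of the locus of smooth curves in $Y$. Thus Proposition~\ref{ss} and Poincar\'e duality give a spectral sequence
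\begin{equation}\label{E}
E^1_{k,n}=\bH_n([Y_k/G];\pm\Q)\ \Longrightarrow\ \bH_{k+n}(\QQ_2)\cong H^{16-k-n}(\QQ_2)(8).
\end{equation}
We write $E^r_k$ for the $k$-th column of the $r$-th page.

\begin{lem}\label{collinear}
For $k=3,4$, the locus in $Y_k$ where some line contains exactly three points of $K$ is acyclic.
\end{lem}

\begin{proof}
Denote this line, and its equation, by $m$. It is a component of $C$, so $m\ne\ell$. Hence the affine line $m^\circ=m\setminus\ell$ contains $j=2$ or $3$ points of $K$. Fix $g$, $m$ and $K'=K\setminus m^\circ$. The forms $f=xyg+zh$ that are divisible by $m$ and singular at $K'$ make up an affine space $\mathbf A$, possibly empty. Such a form is singular at a point of $m^\circ$ if and only if $f/m$ vanishes there.

Choose a point $o\notin m$, namely the fourth point of $K$ if $k=4$. The space $\mathbf A$ is stable under adding $mzw$, where $w$ is any quadratic form singular at $o$. These $w$ restrict to all quadratic forms on $m$, so any $j$ points of $m^\circ$ impose independent conditions on $\mathbf A$. The fibre of our locus over $([g],m,K')$ is therefore empty or an affine bundle over $B(j,\C)$. It is acyclic by Lemma~\ref{conf}.
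\end{proof}

\begin{lem}\label{small}
For $k\le3$ the stack $[Y_k/G]$ is even, and $E^1_k$ is a free $R$-module. Moreover,
$$\sum_{k=0}^3(-1)^k[E^1_k]=\Ll^{-8}+(1+\epsilon)\Ll^{-7}-\Ll^{-5}.$$
\end{lem}

\begin{proof}
Let $Y_{i,j}\subset Y_{i+j}$ be the stratum where $K$ has $i$ points on $\ell$ and $j$ points in $\C^2=\Pp^2\setminus\ell$. It maps to $T_i\times B(j,\C^2)$, where $T_i$ parametrizes $[g]$ together with a set of $i$ multiple roots of $xyg$.

Being singular at such a root prescribes the value of $h$ there. Being singular at a point of $\C^2$ prescribes the $1$-jet of $h$ there. The $1$-jets of a cubic at three non-collinear points are independent: at the coordinate points, they are the nine coefficients other than that of $xyz$. So, away from collinear triples, $Y_{i,j}\to T_i\times B(j,\C^2)$ is an affine bundle of rank $10-i-3j$.

Suppose $j\geq2$. Then $T_i\times B(j,\C^2)$ is acyclic by Lemma~\ref{conf}. So is the locus of collinear triples in it, because fixing the line and the point of $T_i$ leaves a fibre $B(j,\C)$. Together with Lemma~\ref{collinear}, this shows that $Y_{i,j}$ is acyclic.

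Suppose $j\le1$. Since $T_3$ is empty, collinear triples do not occur, and the homology of $Y_{i,j}$ is that of $T_i\times\C^{10-i-j}$. The spaces $T_i$ are as follows.
$$
\begin{array}{c|l|l}
i&T_i&[\bH_\pu(T_i;\pm\Q)]\\\hline
0&\Pp^2&1+\Ll^{-1}+\Ll^{-2}\\
1&\text{the chain of three $\Pp^1$: }\{g(p)=0\},\ \{g\text{ a square}\},\ \{g(q)=0\}&1+(2+\epsilon)\Ll^{-1}\\
2&\text{the point }([xy],\{p,q\})&\epsilon
\end{array}
$$
They are even, hence so are $Y_0,\dots,Y_3$, and
\begin{align*}
\sum_{k=0}^3(-1)^k[\bH_\pu(Y_k;\pm\Q)]&=\Ll^{-12}(1-\Ll)\big(1+\Ll-(1+\epsilon)\Ll^2-\Ll^3+\epsilon\Ll^4\big)\\
&=\Ll^{-12}(1-\Ll)(1-\epsilon\Ll)\big(1+(1+\epsilon)\Ll-\Ll^3\big).
\end{align*}
Now apply Lemma~\ref{free} and \eqref{R}.
\end{proof}

The next argument is of the kind used for Chow rings in \cite{Vi,DFV}. It replaces the appeal to \cite{PS}.

\begin{lem}\label{image}
The column $E^\infty_0$ is a quotient of $\Inv\otimes\Q(8)\ \oplus\ (\Inv\oplus\Ant)\otimes\Q(7)$.
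\end{lem}

\begin{proof}
As $Y$ is smooth, $E^\infty_0(-8)$ is the image of $H^\pu([Y/G])\to H^\pu(\QQ_2)$. On $[Y/G]$, let $V=\langle x,y,z\rangle$ be the bundle of linear forms, with Chern roots $\alpha,\beta,0$. Let $N$ be the dual of the line bundle $\langle f\rangle$. By the projective bundle formula, the ring $H^\pu([Y/G])$ is generated by
$$c=c_1(N)/4,\qquad a=\alpha+c,\qquad b=\beta+c.$$
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $a,b,c$. The cohomology of the universal plane is obtained by adjoining $\eta=c_1(\mathcal O(1))+c$, subject to $\eta^3=\sigma_1\eta^2-\sigma_2\eta+\sigma_3$.

Restrict to smooth curves. The gradient of $f$ is then a nowhere vanishing section of $V\otimes\mathcal O(3)\otimes N$ on the universal plane, so
$$0=(3\eta+a)(3\eta+b)(3\eta+c)=36\sigma_1\eta^2-24\sigma_2\eta+28\sigma_3.$$
Thus the $\sigma_i$ vanish on $\QQ_2$. In particular $b+c=-a$, $bc=a^2$ and $a^2+ab+b^2=0$. Along the section $p$ we have $\eta=a$, and by Euler's identity the gradient lies in $\langle y,z\rangle\otimes\mathcal O(3)\otimes N$. Hence $0=(3a+b)(3a+c)=7a^2$. By symmetry $b^2=0$, and then $ab=0$. The image is therefore spanned by $1$ and by the classes $a,b$, which $\s_2$ exchanges.
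\end{proof}

The remaining columns will be computed in \S\,\ref{large}, with the following outcome.

\begin{prop}\label{big}
The space $Y_k$ is acyclic for $k\geq7$. The only non-zero terms $E^1_{k,n}$ with $k\ge4$ are
$$E^1_{5,3}=(\Inv\oplus\Ant)\otimes\Q(1),\qquad E^1_{6,2}=\Ant\otimes\Q,\qquad E^1_{6,4}=\Inv\otimes\Q(2).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} for $\QQ_2$]
For $k\le3$, the term $E^1_{k,n}$ is pure of weight $-n$. So the differentials $d^r$ with $r\ge2$ vanish between these columns. The other columns and the abutment are finite-dimensional, and $E^1_4=0$. Therefore the complex of free $\Q[\alpha,\beta]$-modules
$$0\to E^1_3\xrightarrow{d}E^1_2\xrightarrow{d}E^1_1\xrightarrow{d}E^1_0\to0$$
has finite-dimensional homology, which is killed by $\alpha^t$ and $\beta^t$ for some $t$.

This forces $E^2_3=E^2_2=0$, by an easy case of the acyclicity lemma of Peskine and Szpiro \cite{PSz}. Indeed, $E^2_3$ is a torsion submodule of a free module, so $d$ is injective on $E^1_3$. If $w\in E^1_2$ is a cycle, write $\alpha^tw=du$ and $\beta^tw=dv$. Then $\beta^tu=\alpha^tv$, so $u=\alpha^tu'$ for some $u'$, and $w=du'$.

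Columns $5$ and $6$ lie in total degrees $8$ and $10$. Their differentials cannot hit column $0$, which also lies in even total degrees. Thus $E^2_0=E^\infty_0$, and Lemma~\ref{small} becomes
$$[E^\infty_0]-[E^2_1]=\Ll^{-8}+(1+\epsilon)\Ll^{-7}-\Ll^{-5}.$$
It follows that the bound in Lemma~\ref{image} is attained, and that $E^2_1=E^2_{1,10}=\Inv\otimes\Q(5)$. This term has total degree $11$, so it is not hit either. Hence $E^2=E^\infty$, with the following non-zero terms.
$$
\begin{array}{c|cccccc}
(k,n)&(0,16)&(0,14)&(1,10)&(6,4)&(5,3)&(6,2)\\\hline
16-k-n&0&2&5&6&8&8\\
\Ll^8[E^\infty_{k,n}]&1&(1+\epsilon)\Ll&\Ll^3&\Ll^6&(1+\epsilon)\Ll^7&\epsilon\Ll^8
\end{array}
$$

This proves the claim up to a possible extension of $\Q(-8)$ by $\Q(-7)$ in the anti-invariant part of $H^8$. To split it, let $\pi\colon\mathcal C^2\to\QQ$ be the fibre square of the universal smooth quartic, and let $\delta=\psi_1-\psi_2$ be the difference of the two cotangent classes. Since $\s_2$ fixes the diagonal, $\mathcal C^2$ and $\QQ_2$ have the same anti-invariant cohomology. As $\pi_*(\delta^2)=-32$, the map $u\mapsto\delta\,\pi^*u$ makes $H^6(\QQ)(-1)$ a direct summand of it. This summand is $\Q(-7)$, because $H^6(\QQ)=\Q(-6)$ by Looijenga \cite{Lo}.
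\end{proof}

\section{Rational cohomology of $\M_{3,2}$}\label{curves}

The cohomology of the hyperelliptic locus is known \cite[Corollary III.2.2]{Tth}. We include a quick derivation of the part we need.

\begin{lem}\label{hyp}
The non-zero cohomology groups of $\HH_{3,2}$ are $H^0=\Inv\otimes\Q$, $H^2=(\Inv\oplus\Ant)\otimes\Q(-1)$, and $H^7$, whose underlying Hodge structure is $\Q(-7)$.
\end{lem}

\begin{proof}
Recall that $\M_{0,n}/\s_{n-1}$ and $\M_{0,n}/\s_n$ have the rational cohomology of a point; this is a standard consequence of \cite{A}. Let $\iota$ be the hyperelliptic involution. The divisor $\{q=\iota p\}$ is $\M_{0,9}/\s_8$. Its complement $\HH'$ carries the involution $\tau(C,p,q)=(C,\iota p,q)$. The quotient $\HH'/\tau$ is an orbifold bundle over $\M_{0,8}/\s_8$ with fibre $F(2,\Pp^1)$ and connected structure group. So its cohomology is $\Inv\otimes\Q$ in degree $0$ and $\Ant\otimes\Q(-1)$ in degree $2$.

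To find the $\tau$-anti-invariant part of $\bH_\pu(\HH')$, we may discard the locus where $p$ or $q$ is a Weierstrass point, as $\tau$ fixes it pointwise. The remaining curves can be written $y^2=f(x)$, with $p=(0,u)$ and with $q$ the point at infinity where $y/x^4=1$. They form $U/\C^*$, where $U$ is the square-free locus in
$$X=\{(f,u): f\text{ monic of degree }8,\ u^2=f(0)\neq0\},\qquad\tau(f,u)=(f,-u).$$
Apply Proposition~\ref{ss} to the family of multiple roots. Writing $f=f_1^2f_2$ and $v=u/f_1(0)$ gives
$$X_k=B(k,\C^*)\times\{(f_2,v): f_2\text{ monic of degree }8-2k,\ v^2=f_2(0)\ne0\}.$$
For $k<4$ the second factor is $\C^*\times\C^{7-2k}$, and $\tau$ acts trivially on its homology. For $k=4$ it consists of two points, exchanged by $\tau$. By Lemma~\ref{conf}, the anti-invariant part of $\bH_\pu(U)$ is $\Q$ in degree $8$ and $\Q(1)$ in degree $9$. In the Gysin sequence of $U\to U/\C^*$, the lowest and highest non-zero groups of the base reappear with degree raised by $1$ and $2$ respectively. So the anti-invariant part of $\bH_\pu(\HH')$ is $\Q$ in degree $7$. Since $\dim\HH'=7$, this gives $\Q(-7)$ in $H^7(\HH')$. Finally, as $H^1(\HH')=0$, putting back the divisor just adds $\Inv\otimes\Q(-1)$ to $H^2$.
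\end{proof}

The next lemma is a small calculation in the graph complex that computes top weight cohomology; see Chan, Galatius and Payne \cite{CGP}, where such groups are found by computer. We do it by hand, in the language of residues.

\begin{lem}\label{residue}
$\mathrm{Gr}^W_{16}H^8(\M_{3,2})=0$.
\end{lem}

\begin{proof}
By \cite[\S\,3.2]{D2}, every complex class in this group is represented by an $8$-form on the stack $\overline\M_{3,2}$ with logarithmic poles along the boundary, and the class is zero if all $8$-fold residues of the form vanish. These residues are indexed by the connected trivalent graphs of genus $3$ with two labelled legs, and they are alternating in the eight edges. Contracting an edge gives a one-dimensional stratum, parametrized by $\overline\M_{1,1}$ if the edge is a loop and by $\overline\M_{0,4}$ otherwise. Applying the residue theorem on these curves, we get the last two of the following rules.
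\begin{enumerate}
\item The residue vanishes if an automorphism of the graph induces an odd permutation of the edges, for instance if there is a double edge.
\item The residue vanishes if there is a loop.
\item The residues at the three expansions of a four-valent vertex, suitably signed, add up to $0$.
\end{enumerate}

Each of our graphs arises from a trivalent graph of genus $3$ without legs, by attaching to its edges either two legs or a fork carrying both. To get rid of a loop takes two points of attachment, and to get rid of a double edge takes one. There are five trivalent graphs of genus $3$. Three have a loop together with a further loop or double edge, and can be ignored. The others are the square with two opposite sides doubled, and the complete graph $K_4$ on vertices $a,b,c,d$. This leaves four cases.
\begin{itemize}
\item[(a)] The square, with a leg on each doubled side. The reflection exchanging the simple sides acts on the edges as three transpositions.
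\item[(b)] $K_4$ with a fork on $ab$, or with legs on $ab$ and $cd$. Exchanging $a$ and $b$ acts on the edges as three transpositions.
\item[(c)] $K_4$ with legs on $ab$ and $ac$. Contract $ad$. The other two expansions are of types (a) and (b).
\item[(d)] $K_4$ with both legs on $ab$. Contract the edge from $a$ to the nearer leg. The other two expansions are of type (c).
\end{itemize}
So the residues vanish, by rule (1) in cases (a) and (b), and then by rule (3) in cases (c) and (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\M_{3,2}$]
Consider the Gysin sequence
$$\cdots\to H^{k-2}(\HH_{3,2})(-1)\to H^k(\M_{3,2})\to H^k(\QQ_2)\xrightarrow{\partial_k}H^{k-1}(\HH_{3,2})(-1)\to\cdots.$$
For $k\neq8$, the source or the target of $\partial_k$ is zero. By Lemma~\ref{residue}, $\partial_8$ is injective on $\Ant\otimes\Q(-8)$. Its target is $\Q(-8)$ by Lemma~\ref{hyp}. So $\partial_8$ is surjective, with kernel $(\Inv\oplus\Ant)\otimes\Q(-7)$, and the sequence gives the groups stated.
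\end{proof}

\section{Configurations of four, five and six points}\label{large}

Here we prove Proposition~\ref{big}. Let $k\geq4$. The singular set of a non-reduced quartic is a line, a line and a point, two lines, or a smooth conic. In each case its homology has dimension at most $3$ and lies in even degrees. By Lemma~\ref{conf}, the part of $Y_k$ over non-reduced curves is acyclic, so we may discard it. For $k=4$ we may also discard the reduced curves for which $K$ contains a collinear triple. Indeed, the locus of Lemma~\ref{collinear} is acyclic, and so is its non-reduced part: there the triple moves freely on a multiple line, and $B(3,\Pp^1)$ is acyclic.

A reduced quartic with at most two components has at most four singular points. Hence a reduced quartic with five or more is a transversal union of two lines and a smooth conic, or of four lines. In particular, $Y_k$ is acyclic for $k\ge7$.

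Fix a set $P=\{e_1,\dots,e_4\}$ of points in general position. The letters $A,A'$ will denote members of the pencil of conics through $P$. Let $c_0,c_1,c_2$ be the nodes of the three singular members, where $c_0$ is the node of $A_0=e_1e_2\cup e_3e_4$. The stabilizer of $P$ in $\PGL(3)$ is $\s_4$. Note that $(12)$ fixes the line $e_3e_4$ pointwise, and similarly for the other transpositions. Up to projectivity, just one configuration $K$ remains for each $k$:
$$
\begin{array}{c|l|l|l}
k&K&\text{reduced quartics singular at }K&\text{stabilizer }\Gamma\\\hline
4&P&A\cup A',\ A\ne A'&\s_4\\
5&P\cup\{c_0\}&A\cup A_0,\ A\neq A_0&D=\langle(12),(13)(24)\rangle\\
6&\text{nodes of four general lines}&\text{the four lines}&\s_4\text{, permuting the lines}
\end{array}
$$
For the first row, take $P$ to be the standard frame. A quartic singular at $P$ is then a quadratic form in $yz,zx,xy$ which is singular at $(1,1,1)$, and so it factors. For the other rows, use that a line with three singular points is a component.

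We now fix $K$ and let the marked points move. Let $Z_k$ be the space of triples $(C,p,q)$, where $C$ is as in the table, $p\ne q$ lie on $C$, and $pq\not\subset C$. What remains of $[Y_k/G]$ is $[Z_k/\Gamma]$. Hence $E^1_k$ is the \emph{sign part} of $\bH_\pu(Z_k)$, on which $\Gamma$ acts by the sign of its permutation action on $K$.

For $k=4,5$, call a $\Gamma$-variety \emph{negligible} if the sign part of its Borel--Moore homology is zero. The rules for acyclic spaces apply to this notion. They give the following criterion.
\begin{itemize}
\item[$(*)$] Let $Z\to T$ be an equivariant morphism. If every point of $T$ is fixed by a transposition in $\Gamma$ that acts trivially on $\bH_\pu$ of the fibre, then $Z$ is negligible.
\end{itemize}
For example, a disjoint union of affine spaces, each stable under a transposition, is negligible.

\begin{lem}\label{M}
Let $M=\{(A,p,q):p,q\in A,\ p\ne q,\ pq\not\subset A\}$. For $\Gamma=\s_4$, the space $M$ is negligible. For $\Gamma=D$, the sign part of $\bH_\pu(M)$ is $\Ant\otimes\Q(1)$ in degree $3$.
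\end{lem}

\begin{proof}
The pairs $(A,p)$ with $p\in A$ form the blow-up $S$ of $\Pp^2$ at $P$. It is negligible for both groups, since the class of a line and each exceptional class is fixed by $(12)$ or $(34)$. On $M$, the point $p$ is smooth on $A$, and $q$ corresponds to a non-tangent line through $p$. So $M$ is an affine line bundle over $S\setminus\{c_0,c_1,c_2\}$. Its sign part is therefore that of $H_0(\{c_0,c_1,c_2\})(1)$, placed in degree $3$. This is zero for $\s_4$, and is spanned by $c_1-c_2$ for $D$.

The part of $M$ over the singular conics is a disjoint union of affine planes. Hence $\bH_3(M)$ injects into $\bH_3$ of the rest, which is $\bH_1(\Pp^1\setminus\{3\text{ points}\})\otimes\bH_2(F(2,\Pp^1))$. On this group $\s_2$ acts by $-1$.
\end{proof}

\subsection*{Four points}
Let $F'\subset F(2,\Pp^2)$ be the locus where $pq$ is none of the six lines $e_ie_j$. The space $F(2,\Pp^2)$ is negligible because $\PGL(3)$ is connected, and each point outside $F'$ is fixed by a transposition. So $F'$ is negligible. Let $M'\subset F'$ be the closed subset where $p$ and $q$ lie on one conic of the pencil. It is obtained from $M$ by removing the twelve affine lines $\{(p,q)=(e_i,e_j)\}$, each stable under a transposition. So $M'$ is negligible as well.

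Now project $Z_4$ to $F(2,\Pp^2)$. Over $F'\setminus M'$ this is an isomorphism, and over $M'$ it is an affine line bundle. Outside $F'$, the condition $pq\not\subset C$ forces $p,q\in P$. The fibre over $(e_1,e_2)$, say, is $B(2,\C)$. The transposition $(34)$ acts on it through an affine map of $\C$, hence trivially on homology. So $Z_4$ is negligible, and $E^1_4=0$.

\subsection*{Five points}
Here $A$ ranges over an affine line. Consider first the closed subset of $Z_5$ where $p,q\in A$. It is obtained from $M$ by removing two affine planes, where $A=A_0$, and four affine lines, where $pq\subset A_0$. Each is stable under $(12)$ or $(34)$. By Lemma~\ref{M}, this closed subset contributes $\Ant\otimes\Q(1)$ in degree $3$.

Its complement is the union of the open sets $O_p=\{p\in A_0\setminus P\}$ and $O_q=\{q\in A_0\setminus P\}$. Project $O_p$ to $A_0\setminus P$, and suppose for instance that $p\in e_1e_2$. If $q\notin A_0$, then $q$ determines $A$. So the fibre over $p$ is the union of $\Pp^2\setminus A_0\cong\C^*\times\C$ and, if $p\ne c_0$, of $(e_3e_4\setminus\{c_0\})\times\C$. The transposition $(34)$ fixes $p$ and preserves both lines of $A_0$, so it acts trivially on the homology of both pieces. By $(*)$, the set $O_p$ is negligible, and likewise $O_q$.

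The intersection $O_p\cap O_q$ consists of two copies of
$$(e_1e_2\setminus\{e_1,e_2,c_0\})\times(e_3e_4\setminus\{e_3,e_4,c_0\})\times\C,$$
exchanged by $(13)(24)$. Its sign part is thus the part of the homology of one copy on which $(12)$ and $(34)$ both act by $-1$. This is $\Q(1)$ in degree $4$, spanned by $\gamma\times\gamma'\times[\C]$, where $\gamma$ is a path from $e_1$ to $e_2$ and $\gamma'$ is a path from $e_3$ to $e_4$. The exchange of $p$ and $q$, composed with the even permutation $(13)(24)$, swaps the two odd classes $\gamma,\gamma'$. It therefore acts by $-1$. The Mayer--Vietoris boundary map anticommutes with the exchange of $O_p$ and $O_q$. Hence $O_p\cup O_q$ contributes $\Inv\otimes\Q(1)$ in degree $3$, and $E^1_5$ is as claimed.

\subsection*{Six points}
Let $C=m_1\cup\dots\cup m_4$ be the four lines. Exchanging two lines induces an even permutation of the six nodes, so the sign part is the $\s_4$-invariant part. We have $Z_6=C^2\setminus\Delta$, where $\Delta=\bigcup_i m_i\times m_i$. Since the dual graph of $C$ is $K_4$,
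$$H_0(C)=\mathbf S_4\otimes\Q,\qquad H_1(C)=\mathbf S_{2,1,1}\otimes\Q,\qquad H_2(C)=(\mathbf S_4\oplus\mathbf S_{3,1})\otimes\Q(1).$$
The invariants in $H_\pu(C)^{\otimes2}$ consist of a copy of $H_\pu(\Pp^1\times\Pp^1)$, coming from the trivial summands, and of one symmetric tensor in each of $\mathbf S_{2,1,1}^{\otimes2}$ and $\mathbf S_{3,1}^{\otimes2}$. By the Koszul sign rule, these two tensors give $\Ant\otimes\Q$ in degree $2$ and $\Inv\otimes\Q(2)$ in degree $4$.

On the other hand, $\Delta/\s_4=(m_1\times m_1)/\s_3$ has the homology of $\Pp^1\times\Pp^1$. This injects into $H_\pu(\Pp^2\times\Pp^2)$, hence into $H_\pu(C^2)$. So the invariant part of $\bH_\pu(Z_6)=H_\pu(C^2,\Delta)$ consists of the two classes just found. This completes the proof of Proposition~\ref{big}.\qed

\section{The inclusion--exclusion spectral sequence}\label{method}

This section contains the general tools used above, none of which is new. The spectral sequence is a form of Vassiliev's \cite{Va} that needs no classification of singular sets. For constructions of this kind, see Banerjee \cite{Ba} and Das and Howe \cite{DH}. The vanishing in the first lemma also goes back to \cite{Va}.

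\begin{lem}\label{conf}
For a variety $Z$, the group $\bH_\pu(B(k,Z);\pm\Q)$ is the sign-isotypic part of $\bH_\pu(Z)^{\otimes k}$ under $\s_k$. In particular, it vanishes if $\bH_\pu(Z)$ lies in even degrees and has dimension less than $k$. For $Z=\C^*$ and $k\geq1$, it is $\Q$ in degree $k$ and $\Q(1)$ in degree $k+1$.
\end{lem}

\begin{proof}
Every point of $Z^k\setminus F(k,Z)$ is fixed by a transposition, so this locus contributes nothing to the sign-isotypic part. Now use the K\"unneth formula.
\end{proof}

Let $G\subset\mathrm{GL}(3)$ act on a variety $X$, and let $W_N$ be the space of $3\times N$ matrices of rank $3$. Following Edidin and Graham \cite{EG}, one sets
$$\bH_n([X/G])=\bH_{n+6N}((X\times W_N)/G)(-3N),\qquad N\gg0,$$
and similarly with an equivariant local system. These groups depend only on the stack $[X/G]$ and form a module over $R=H^\pu(BG)$. For a separated Deligne--Mumford stack they are those of the coarse space.

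\begin{lem}\label{free}
Let $G$ be connected. If $X$ is acyclic, so is $[X/G]$. If $X$ is even, so is $[X/G]$, and $\bH_\pu([X/G])$ is a free $R$-module of class $\Ll^{\dim G}\,[R]\,[\bH_\pu(X)]$.
\end{lem}

\begin{proof}
The Leray spectral sequence of $[X/G]\to BG$ is a spectral sequence of $R$-modules
$$H^i(BG)\otimes\bH_j(X)(-\dim G)\Longrightarrow\bH_{j-i-2\dim G}([X/G]).$$
It is zero in the first case, and degenerates by parity in the second.
\end{proof}

\begin{prop}\label{ss}
Let $\pi\colon Z\to X$ be a proper morphism of quasi-projective varieties, and put $U=X\setminus\pi(Z)$. Let $X_k$ be the space of pairs $(x,K)$, where $K\subset\pi^{-1}(x)$ has $k$ elements. There is a natural spectral sequence of mixed Hodge structures
$$E^1_{k,n}=\bH_n(X_k;\pm\Q)\Longrightarrow\bH_{k+n}(U),\qquad d^r\colon E^r_{k,n}\to E^r_{k-r,n+r-1},$$
in which $E^\infty_0$ is the image of the restriction $\bH_\pu(X)\to\bH_\pu(U)$. If $\pi$ is $G$-equivariant and $X_k$ is acyclic for large $k$, the same holds for the quotient stacks, and $d^1$ is $R$-linear.
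\end{prop}

\begin{proof}
Let $Z^k_X$ be the $k$-th fibre power of $Z$ over $X$, with $Z^0_X=X$. Apply cohomological descent with compact supports to the proper surjection $Z\to\pi(Z)$, and dualize; see \cite[\S\S\,5.3, 8.3]{D3}. This gives a spectral sequence of mixed Hodge structures with the stated abutment and edge map, and with first page $\bH_n(Z^k_X)$. Its differential $d^1$ is the alternating sum of the push-forwards along the projections.

For a non-empty finite set $S$, the analogous complex $\cdots\to\Q[S^2]\to\Q[S]\to\Q\to0$ is exact. Antisymmetrization is an idempotent endomorphism of it, equal to the identity on $\Q[S]$ and $\Q$. By acyclic models it is homotopic to the identity, naturally in $S$. By Yoneda's lemma, the homotopy is a linear combination of maps $S^k\to S^{k+1}$ that permute, repeat and omit coordinates. The same maps exist between the $Z^k_X$, and they are proper. We may therefore replace each $\bH_n(Z^k_X)$ by its sign-isotypic part without changing the second page. As in Lemma~\ref{conf}, this part is $\bH_n(X_k;\pm\Q)$.

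For the last statement, apply this to $(Z\times W_N)/G\to(X\times W_N)/G$. The number of non-zero columns is bounded independently of $N$, so each total degree stabilizes as $N$ grows. The $R$-linearity of $d^1$ is the projection formula.
\end{proof}

\end{document}
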